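# Sharp thresholds and exact multiplicity for radial Neumann problems without growth restrictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonheure, Noris and Weth proved that the Neumann problem for $-\Delta u+u=f(u)$ in a ball has an increasing radial solution when $f'(u_0)>\lambda_2^{\rm rad}$ at a fixed point $u_0$ of $f$. We prove that this condition is also necessary, and that the solution is unique and radially nondegenerate, for a class of convex nonlinearities of unrestricted growth. For a subclass containing all powers $u^p$, $p>1$, and the Keller–Segel nonlinearity, we determine the exact number of radial solutions that start below $u_0$. The results hold in all balls and annuli, in every dimension $N\ge2$.

## 1. Introduction

Let $N\ge2$ and $0\le R_0<R$. Let $\Omega\subset\mathbb R^N$ be the annulus $\{R_0<|x|<R\}$, or the ball $B_R$ if $R_0=0$. We consider classical radial solutions of

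$$-\Delta u+u=f(u),\quad u>0\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega. \tag{P}$$

Let $1=\lambda_1^{\rm rad}<\lambda_2^{\rm rad}<\cdots$ be the radial Neumann eigenvalues of $-\Delta+1$ in $\Omega$.

### Known results

Bonheure, Noris and Weth [1, Theorem 1.3] found a nonconstant increasing radial solution in the unit ball. They assume that $f\in C^1$ is nondecreasing, that $f(0)=f'(0)=0$, that $\liminf_{t\to\infty}f(t)/t>1$, and that $f'(u_0)>\lambda_2^{\rm rad}$ at some fixed point $u_0$.

They also conjectured that higher eigenvalues give oscillating solutions. The existence of a solution meeting $u_0$ exactly $j$ times when $f'(u_0)>\lambda_{j+1}^{\rm rad}$ was proved, under various hypotheses, by Ma–Chen–Lu [2], Bonheure–Grumiau–Troestler [3], Bonheure–Casteras–Noris [4] and Boscaggin–Colasuonno–Noris [5]. These results are lower bounds for the number of solutions.

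To my knowledge, uniqueness and nondegeneracy for $N\ge2$ were known only in limiting regimes, even for $f(u)=u^p$:

- For large $p$, the least energy solution in the cone of increasing functions is unique and nondegenerate (Bonheure–Grossi–Noris–Terracini [6, §5]). Nondegeneracy for $f(u)=\mu e^u$ with small $\mu$ is proved in [4].
- Miyamoto [7] parametrized the radial branches by $u(0)$ and proved nondegeneracy of the increasing solution when $u(0)$ is small.
- The local direction of the branches at the constant solution was found for $N\ge3$ in [3, 4].

For $N=1$ the equation is conservative, and uniqueness follows from the monotonicity of the period function; see Schaaf [8] and Yagasaki [9].

### Results

Put $g(t)=f(t)-t$ and $G(t)=\int_{u_0}^tg$. We use the following hypotheses.

**(H0)** $g\in C^1([0,\infty))$. There are $0\le\underline u<u_0$ with $g(\underline u)=g(u_0)=0$, $g<0$ on $(\underline u,u_0)$, and $a_0:=g'(u_0)>0$.

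**(H1)** On $(\underline u,\infty)$ we have $g\in C^3$ and $g''>0$. On $I=\{t>\underline u: g'(t)>0\}$,
$$S:=\frac{5g''^2-3g'g'''}{9g'^2}\ge0 .$$

**(H2)** The functions $\omega:=g''/g'$ and $S$ are nonincreasing on $I$. Moreover $g'-a_0\le2\omega g$ on $(u_0,\bar u)$, where $\bar u>u_0$ is defined by $G(\bar u)=G(\underline u)$.

The inequality $S\ge0$ is Schaaf's condition [8].

A radial solution has **type $j$** if $\underline u<u(R_0)<u_0$, the derivative $u'$ has exactly $j-1$ zeros in $(R_0,R)$, and $u-u_0$ has exactly $j$ zeros. Solutions of type 1 are strictly increasing. *Nondegeneracy* and *Morse index* refer to the Neumann operator $-\Delta-g'(u)$ on radial functions.

**Theorem 1.** *Assume (H0).*

*(a) If $f'(u_0)>\lambda_{j+1}^{\rm rad}$, then (P) has a solution of type $j$.*

*(b) Assume also (H1). Then (P) has a nonconstant nondecreasing radial solution $u>\underline u$ if and only if $f'(u_0)>\lambda_2^{\rm rad}$. This solution is unique and nondegenerate, and has Morse index 1.*

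*(c) Assume also (H1) and (H2). For every $j\ge1$, (P) has a solution of type $j$ if and only if $f'(u_0)>\lambda_{j+1}^{\rm rad}$. This solution is unique and nondegenerate, and has Morse index $j$. If $k\geq 0$ and*
$$\lambda_{k+1}^{\rm rad}<f'(u_0)\le\lambda_{k+2}^{\rm rad},$$
*then (P) has exactly $k$ radial solutions with $\underline u<u(R_0)<u_0$.*

Part (a) contains [1, Theorem 1.3] and needs neither monotonicity of $f$ nor a condition at infinity. It is a modest variant of the shooting argument in [5]. The main new results are (b) and (c).

**Corollary 2.** *Let $k\ge0$.*

*(i) Let $f(u)=u^p$ with $\lambda_{k+1}^{\rm rad}<p\le\lambda_{k+2}^{\rm rad}$. Then (P) has exactly $k$ radial solutions with $u(R_0)<1$.*

*(ii) Let $f(u)=\mu e^u$ with $0<\mu<1/e$, and let $u_0$ be its larger fixed point. If $\lambda_{k+1}^{\rm rad}<u_0\le\lambda_{k+2}^{\rm rad}$, then (P) has exactly $k$ nonconstant radial solutions with $u(R_0)<u_0$.*

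*In both cases there is one solution of each type $j=1,\dots,k$, and it is nondegenerate with Morse index $j$.*

*Proof.* (i) Here $\underline u=0$ and $u_0=1$. The functions
$$\omega=\frac{p-1}{t}\Big(1+\frac1{g'}\Big),\qquad 9S=\frac\omega t\Big(2p+1+\frac{5(p-1)}{g'}\Big)$$
are positive and decreasing on $I$. Also $\bar u=(\frac{p+1}2)^{1/(p-1)}\le e^{1/2}$, so on $(1,\bar u)$
$$\frac{g'-a_0}{\omega g}=1+\frac{1-t^{1-p}}{p-1}\le1+\log t\le\frac32 .$$

(ii) Here $f'(u_0)=u_0$. The functions $\omega=1+1/g'$ and $9S=\omega(5\omega-3)$ are positive and decreasing on $I$. Since $g''$ is increasing, for $t>u_0$
$$g''g\ge\int_{u_0}^tg'g''=\tfrac12(g'^2-a_0^2)\ge\tfrac12g'(g'-a_0).$$
So (H2) holds. Finally, $g>0$ on $(0,\underline u)$, so a solution with $u(R_0)<\underline u$ would have $u'(R)<0$. A solution with $u(R_0)=\underline u$ is constant. ∎

Hypothesis (H1) does not restrict growth. It holds whenever $f\in C^3$, $f''>0$ and $5f''^2\ge3f'f'''$, for instance for $f(t)=e^{t^2}-1$.

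**Method.** We construct a change of variables in the linearized equation after which the friction term $(N-1)u'/r$ has a favourable sign wherever $u$ increases. This gives (b). Where $u$ decreases the sign is unfavourable. For (c) we reflect about a maximum of $u$ and show that the gain on the ascending arc exceeds the loss on the following descending arc.

## 2. Shooting and reduction to one oscillation

Put
$$m=r^{N-1},\qquad h=\frac{N-1}r,\qquad \nu=\frac{N^2-1}{4r^2}=\frac{h^2}4+\frac h{2r}.$$
Extend $g$ to a $C^1$ function on $\mathbb R$. Let $u(\cdot\,;\alpha)$ solve
$$u''+hu'+g(u)=0 \tag{1}$$
with $u(R_0)=\alpha$ and $u'(R_0)=0$. The energy $u'^2/2+G(u)$ is nonincreasing. At a critical point of a nonconstant solution, uniqueness for the initial value problem gives $g(u)\ne0$, hence $u''\ne0$.

Let $u^*\in(u_0,\infty]$ be the first zero of $g$ above $u_0$. Let $A_j$ be the set of $\alpha\in(\underline u,u_0)$ for which $u'$ has a $j$-th zero $R_j(\alpha)>R_0$, with $\underline u<u<u^*$ on $[R_0,R_j(\alpha)]$.

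The critical points alternate between maxima above $u_0$ and minima below $u_0$. So $R_j(\alpha)=R$ gives a solution of type $j$. By the implicit function theorem, $A_j$ is open and $R_j\in C^1(A_j)$.

Let $\psi$ solve $\psi''+h\psi'+a_0\psi=0$ with $\psi(R_0)=1$, $\psi'(R_0)=0$, and let $L_j>R_0$ be the $j$-th zero of $\psi'$. As $\alpha\uparrow u_0$, we have $(u_0-u)/(u_0-\alpha)\to\psi$ in $C^2$ on bounded intervals. Hence $A_j$ contains a left neighbourhood of $u_0$, and $R_j(\alpha)\to L_j$. By Sturm–Liouville theory,
$$R>L_j\iff f'(u_0)>\lambda_{j+1}^{\rm rad}. \tag{2}$$

Both $\sqrt m\,\psi'$ and $\sqrt r\,J_{N/2}(\sqrt{a_0}\,r)$ solve $Z''+(a_0-\nu)Z=0$, and they are proportional if $R_0=0$. By Sturm separation, $\sqrt{a_0}L_1$ is at least the first positive zero $j_{N/2,1}$ of the Bessel function. The classical bound $j_{\ell,1}^2>\ell(\ell+2)$ for $\ell>0$ [11, §15.3] gives
$$a_0L_1^2\ge(N+1)^2/4. \tag{3}$$

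**Lemma 3.** *If $\alpha_i\in A_j$, $\alpha_i\to\alpha\in[\underline u,u_0)$, and $R_j(\alpha_i)$ is bounded, then $\alpha\in A_j$.*

*Proof.* We may assume $R_j(\alpha_i)\to\bar R$. Since $G\ge0$ on $(\underline u,u^*)$, the energy gives $u'(r;\alpha_i)^2\le2G(\underline u)$ for $r\le R_j(\alpha_i)$. So $u=u(\cdot\,;\alpha)$ exists slightly beyond $\bar R$ and is the $C^2$ limit of $u(\cdot\,;\alpha_i)$ there.

The limit takes the value $u_0$, so it is nonconstant and $\alpha>\underline u$. Its critical points are nondegenerate, so $R_0,R_1(\alpha_i),\dots,R_j(\alpha_i)$ have distinct limits. It cannot take the value $\underline u$ or $u^*$ on $[R_0,\bar R]$, since this would happen at a critical point with $g(u)=0$. ∎

**Proof of Theorem 1(a).** Let $(\alpha_*,u_0)$ be the component of $A_j$ adjacent to $u_0$. By Lemma 3, $R_j(\alpha)\to\infty$ as $\alpha\downarrow\alpha_*$. So $R_j$ takes every value in $(L_j,\infty)$, and (2) concludes. ∎

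Along a solution of (1), write $y=u'$ and $a=g'(u)$. We abbreviate $g(u),g''(u),\omega(u),S(u)$ to $g,g'',\omega,S$. For a nontrivial solution of
$$w''+hw'+aw=0 \tag{4}$$
define the Prüfer angle by $w=-\varrho\cos\theta$, $w'=\varrho\sin\theta$, $\varrho>0$. Then
$$\theta'=\sin^2\theta+a\cos^2\theta-h\sin\theta\cos\theta. \tag{5}$$

**Proposition 4.** *Assume (H0) and (H1). Let $u$ solve (1), and let $0\le r_0<r_1$ be consecutive zeros of $u'$ with $\underline u<u(r_0)<u_0$. Suppose $\theta(r_0)\le0$. If $r_0=0$, suppose that $w$ is regular at $0$ and $\theta(0)=0$.*

*(i) We have $\theta(r_1)<\pi$.*

*(ii) Assume also (H2) and $a_0r_1^2\ge(N+1)^2/4$. If $r_2$ is the next zero of $u'$, then $\theta(r_2)<2\pi$.*

**Proof of Theorem 1(b),(c), given Proposition 4.** By (H1), $u^*=\infty$. The energy gives $u(\cdot\,;\alpha)\ge\alpha$ for $\alpha\in(\underline u,u_0)$. So every radial solution of (P) with $u(R_0)=\alpha\in(\underline u,u_0)$ satisfies $R=R_j(\alpha)$ for exactly one $j$, and has type $j$. A nonconstant nondecreasing solution $u>\underline u$ has $g(u(R_0))<0$ and no interior critical point, so it has type 1.

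Take $w=-\partial_\alpha u$, with $\theta(R_0)=0$. Fix $j$ and suppose that
$$\theta(R_j(\alpha))<j\pi\quad\text{for all }\alpha\in A_j. \tag{6}$$
The Morse index on $(R_0,R_j)$ is the number of integers $i\ge0$ with $i\pi<\theta(R_j)$. From $(my')'=-m(a+h')y$ we get
$$\int m(y'^2-ay^2)\,dr=\int mh'y^2\,dr<0$$
on each of the $j$ nodal intervals of $y$. So the index is at least $j$, and therefore $(j-1)\pi<\theta(R_j)<j\pi$. This gives nondegeneracy and index exactly $j$.

It also shows that $w'(R_j)$ has sign $(-1)^{j-1}$. Since $u''(R_j)$ has sign $(-1)^j$,
$$R_j'(\alpha)=\frac{w'(R_j)}{u''(R_j)}<0\quad\text{on }A_j .$$
Thus $R_j$ is bounded near the right endpoint of any component of $A_j$. By Lemma 3 this endpoint is $u_0$. So $A_j$ is an interval, and $R_j$ maps it bijectively onto $(L_j,\infty)$. With (2), this proves all the claims for type $j$.

For $j=1$, (6) is Proposition 4(i). This proves (b) and shows that $R_1(\alpha)>L_1$. By (3), every local maximum point $r_1$ of $u(\cdot\,;\alpha)$ then satisfies $a_0r_1^2\ge(N+1)^2/4$. Under (H2), (6) follows for all $j$ by applying Proposition 4 successively with $r_0=R_{2i}$ and the angle $\theta-2\pi i$. This proves (c). ∎

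## 3. The ascending arc

### An identity

Let $w$ solve (4), and put $D=awy-gw'$. From $(my)'=-mg$ and $(mw')'=-maw$ we get
$$(mD)'=mg''y^2w,\qquad (w'/y)'=-D/y^2. \tag{7}$$
Where $a>0$ and $y\ne0$, define
$$B=\frac{\omega y}3=\frac{a'}{3a},\qquad \kappa=my^2a^{-1/3},\qquad \xi=a^{-1/3}\frac{w'}y,\qquad J=\kappa\xi'.$$
By (7),
$$J=-ma^{-2/3}(D+Byw'). \tag{8}$$
So $J$ extends continuously to zeros of $y$ at which $a>0$. We claim that
$$J'=V\xi,\qquad\text{where } V=\kappa\,(2hB+Sy^2). \tag{9}$$

Write $\omega_u$ for the derivative of $\omega$ with respect to its argument. Then $9S=2\omega^2-3\omega_u$, so $Sy^2=2B^2-\omega_uy^2/3$. Also $(By)'=\omega_uy^3/3-2Bg-2hBy$. Differentiating (8) gives
$$\begin{aligned}-\frac{a^{2/3}}mJ'&=3aByw+(By)'w'-aByw-2B(D+Byw')\\&=\big[(By)'+2Bg-2B^2y\big]w'=-(2hB+Sy^2)\,yw',\end{aligned}$$
which is (9).

### Proof of Proposition 4(i)

On $[r_0,r_1]$ the function $a$ is strictly increasing, and $a(r_1)>a_0$. Let
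$$r_*=\inf\{r\in(r_0,r_1):a(r)>0\}.$$
On $[r_0,r_*)$ we have $a<0$, so (5) gives $\theta(r_*)\le0$. (If $r_0=0$, note that $\theta'(0)=a(0)/N$.) By comparison for (5), it suffices to prove both parts of Proposition 4 for the solution with
$$w(r_*)=-1,\qquad w'(r_*)=0,\qquad\theta(r_*)=0 .$$
We fix this solution in Sections 3 and 4. Part (i) is contained in the next lemma.

**Lemma 5.** *We have $\xi>0$ and $J>0$ on $(r_*,r_1)$, and $\pi/2<\theta(r_1)<\pi$. If $r_*>r_0$, then $J/\xi\to+\infty$ as $r\downarrow r_*$.*

*Proof.* Let $\varepsilon=r-r_*\downarrow0$. Since $ma$ is increasing, $0<w'=O(\varepsilon a)$. By (8),
$$J=O\big(\varepsilon a^{1/3}+ya^{1/3}+\varepsilon y^2a^{-2/3}\big).$$
If $r_*=r_0$, then $y=O(\varepsilon)$ and $a\ge{\rm const}\cdot\varepsilon^2$. If $r_*>r_0$, then $a\sim a'(r_*)\varepsilon$ with $a'(r_*)>0$. In both cases $J\to0$. In the second case $w'\sim a\varepsilon/2$ and $B\sim1/(3\varepsilon)$, so
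$$J/\xi\sim\tfrac53\,my^2a^{-1/3}\varepsilon^{-1}\to+\infty .$$

We have $V>0$ on $(r_*,r_1)$, and $\xi>0$ near $r_*$. By (9), $J$ and $\xi$ are positive and increasing on $(r_*,r_1)$. Hence $w'>0$ there. Also $0<J(r_1)=(ma^{-2/3}gw')(r_1)$, so $w'(r_1)>0$. Thus $0<\theta(r_1)<\pi$.

It remains to show $w(r_1)>0$. Put $Q=m(w'y-wy')$, so that $Q'=mh'yw$. Since $(my')'=-m(a+h')y>0$ on $(r_0,r_*)$, we have $Q(r_*)=(my')(r_*)\ge0$. If $w(r_1)\le0$, then $w<0$ on $(r_*,r_1)$, and so $Q(r_1)>0$. But $Q(r_1)=(mwg)(r_1)\le0$, a contradiction. ∎

## 4. The descending arc

We now prove Proposition 4(ii). By the energy inequality, $u(r_0)\le u<\bar u$ on $[r_0,r_2]$. Put
$$T=r_2-r_1,\qquad s_*=r_1-r_*,\qquad h_1=h(r_1).$$
For a function $X$ of $r$, write $X_\pm(s)=X(r_1\pm s)$. A dot means $d/ds$. **In formulas involving $s$, a function of $r$ without a sign is evaluated at $r=r_1+s$.**

The function $Y=\sqrt m\,y$ solves
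$$Y''+qY=0,\qquad q=a-\nu .$$

### 4.1. Reflection

The next lemma is a nonlinear version of the Sturm–Makai comparison of consecutive arches [10].

**Lemma 6.** *We have $T\le r_1-r_0$. Moreover $|Y_+|<Y_-$ on $(0,T)$, and $u_+>u_-$ on $(0,T]$.*

*Proof.* Let $Z_\pm=|Y_\pm|$ on $(0,\min\{T,r_1-r_0\})$. Then $Z_-/Z_+\to1$ as $s\to0$, and
$$\frac{d}{ds}\big(\dot Z_-Z_+-\dot Z_+Z_-\big)=(q_+-q_-)Z_+Z_- .$$
Since $a'(r_1)=0>\nu'(r_1)$, we have $q_+>q_-$ for small $s$. As long as this holds, $Z_-/Z_+$ is strictly increasing. Then $|y_+|<y_-$, so $u_+>u_-$ and $a_+>a_-$. This gives $q_+-q_->\nu_--\nu_+>0$, so the inequality persists on the whole interval. In particular $Z_-$ cannot vanish before $Z_+$. ∎

On the descending arc, where $a>0$, put
$$b=-B>0,\qquad\sigma=Sy^2,\qquad\Lambda=(m_+/m_-)^{1/2}>1 .$$
Since $\omega_u\le0$, we have $\sigma\ge2b^2$. For $0<s<\min\{T,s_*\}$, Lemma 6 gives $a_+>a_->0$ and $y_-\ge\Lambda|y_+|$. As $h$, $\omega$ and $S$ are nonincreasing,
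$$\kappa_-\ge\kappa,\qquad V_+=\kappa(\sigma-2hb),\qquad V_-\ge\kappa(\Lambda^2\sigma+2hb). \tag{10}$$

On the descending arc define also
$$n=-g/y,\qquad\varphi=Y'/Y=n-h/2 .$$
Direct differentiation gives
$$\begin{gathered}\dot\varphi=-q-\varphi^2,\qquad\dot n=-a-n^2+hn,\qquad\dot a=-3ab,\\ \dot\kappa=(2\varphi+b)\kappa,\qquad\dot b=b(\varphi-h/2)-2b^2+\sigma.\end{gathered} \tag{11}$$
The assumption on $r_1$ gives, for $r\ge r_1$,
$$a_0-\nu\ge\frac{N+1}{2r^2}=\frac1{r^2}+\frac h{2r},\qquad h^2<4a_0. \tag{12}$$
So $\varphi$ decreases strictly from $+\infty$ while $u\ge u_0$, and $\varphi<0$ when $u\le u_0$. Hence $\varphi$ has exactly one zero $s_1\in(0,T)$, and $u_+>u_0$ on $[0,s_1]$. We compare the two arcs separately on $(0,s_1]$ and beyond $s_1$.

### 4.2. Comparison up to $s_1$

On $(0,s_1]$ put
$$E=q+\varphi^2-b\varphi,\qquad F=\varphi/E .$$
Since $\omega$ is nonincreasing,
$$b\varphi\le3bn=\omega g\le\int_{u_0}^u\omega(t) g'(t)\,dt=a-a_0 .$$
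With (12), this gives
$$E\ge\varphi^2+\frac1{r^2}+\frac h{2r}\ge\frac2r\Big(\varphi+\frac h4\Big)>0. \tag{13}$$

Define $x=\kappa\,\xi_-/J_-$ for $s<s_*$, and $z=\kappa\,\xi_+/J_+$ where $J_+\ne0$. By Lemma 5, $x>0$. By (9), $(\xi/J)'=1/\kappa-V(\xi/J)^2$. So (10) gives
$$\begin{aligned}\dot x&\ge-1+(2\varphi+b)x+(2hb+\sigma)x^2,\\ \dot z&=1+(2\varphi+b)z+(2hb-\sigma)z^2.\end{aligned} \tag{14}$$

We need the behaviour at $s=0$. Let $t=r-r_1\to0$. Since $Y''(r_1)=a'(r_1)=0$, we have $\kappa={\rm const}\cdot t^2(1+O(t^2))$ and $Y'/Y=1/t+O(t)$. Therefore
$$\frac{\xi'}\xi=\frac{w''}{w'}-\frac{y'}y-B=-\frac1t-C+O(t),\qquad C=\frac{h_1}2+\frac{aw}{w'}(r_1).$$
By Lemma 5, $C>h_1/2$. It follows that
$$x=s+Cs^2+O(s^3),\qquad z=-s+Cs^2+O(s^3),\qquad F=s+O(s^3). \tag{15}$$

**Lemma 7.** *We have $s_*>s_1$, and $x>(\varphi+h/4)/E$ on $(0,s_1]$.*

*Proof.* For $s\le s_1$ with $s<s_*$, put $P=1/x-\varphi+b$ and $\tilde P=a/n-h/2$. By (11) and (14),
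$$\dot P\le P^2-3bP+q-\tfrac52hb,\qquad \dot{\tilde P}=\tilde P^2-3b\tilde P+q-\tfrac32hb+\frac hr .$$
Also $P(0+)=-C<-h_1/2=\tilde P(0+)$. Hence $P<\tilde P$, that is,
$$\frac1x<\frac{a+\varphi^2-h^2/4-bn}n\le\frac{E+h/(2r)}n .$$
By (13), $(\varphi+h/4)\big(E+h/(2r)\big)\le nE$. This gives the bound on $x$.

Suppose $s_*\le s_1$. Then $s_*<T\le r_1-r_0$, so $r_*>r_0$. By Lemma 5, $x\to0$ as $s\uparrow s_*$, which contradicts the bound. ∎

**Lemma 8.** *Put $d=(x-z-2F)/\kappa$. Then $d\to0$ as $s\to0$. At every $s\in(0,s_1]$ with $J_+\ne0$,*
$$\dot d>(2hb-\sigma)(x+z-2F)\,d. \tag{16}$$

*Proof.* The limit follows from (15). By (11),
$$\dot E+2(\varphi+b)E=|\nu'|-3b\nu+\tfrac12hb\varphi-\sigma\varphi .$$
Using $\dot\varphi=-E-b\varphi$, we obtain
$$\dot F=-1+(2\varphi+b)F-\frac\varphi{E^2}\Big(|\nu'|-3b\nu+\tfrac12hb\varphi-\sigma\varphi\Big).$$
Write $x=(\varphi+c)/E$, so that $x-2F=(c-\varphi)/E$. By Lemma 7, $c>h/4$. Combine the last formula with (14) and with $(x-2F)^2-z^2=\kappa d\,(x+z-2F)$. The result is
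$$\dot d\ge(2hb-\sigma)(x+z-2F)\,d+\frac{2\Theta}{\kappa E^2},$$
where
$$\Theta=4hb\varphi c+\sigma c^2+\tfrac12hb\varphi^2+|\nu'|\varphi-3b\nu\varphi .$$

We show that $\Theta>0$. We have $\sigma c^2>b^2h^2/8$ and $|\nu'|\ge3/(2r^3)$. The arithmetic–geometric mean inequality gives
$$\frac{b^2h^2}8+\frac{hb\varphi^2}2+|\nu'|\varphi\ge3\Big(\frac3{32}\Big)^{1/3}\frac hr\,b\varphi\ge\frac{5h}{4r}\,b\varphi .$$
Since $4hb\varphi c\ge h^2b\varphi$ and $N\ge2$,
$$\Theta>b\varphi\Big(h^2+\frac{5h}{4r}-3\nu\Big)=\frac{hb\varphi}4\Big(h-\frac1r\Big)\ge0. \qquad∎$$

### 4.3. An amplitude bound

Put $\eta=h_1/\sqrt{a_0}$ and $M=1+\frac32\eta^2$. By (12), $0<\eta<2$.

**Lemma 9.** *For $s_1\le s<T$ we have $M^2\le1+\Lambda^2$.*

*Proof.* Let $\omega_0=\omega(u_0)$. On $I\cap(\underline u,u_0)$ we have $g'\le g''/\omega_0$. Integrating gives $-g\le a_0/\omega_0$ on $(\underline u,u_0)$. On the ascending arc we therefore have $y'+h_1y\le a_0/\omega_0$, so $y\le\sqrt{a_0}/(\omega_0\eta)$.

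Let $\beta=u(r_1)$. Convexity of $g$, and the energy inequality from the point where $u=u_0$, give
$$\frac{a_0}2(\beta-u_0)^2\le G(\beta)\le\frac{a_0}{2\omega_0^2\eta^2}.$$
For $t>u_0$ we have $g''\le\omega_0g'$. Integrating twice gives $g'\le a_0+\omega_0g$ and $g\le a_0(t-u_0)+\omega_0G$. Hence
$$a(r_1)\le a_0\Big(1+\frac1\eta+\frac1{2\eta^2}\Big).$$

From $\dot\varphi\ge-a(r_1)-\varphi^2$ we get $s_1\ge\pi/(2\sqrt{a(r_1)})$. So for $s\ge s_1$,
$$\Lambda^2=\Big(\frac{r_1+s}{r_1-s}\Big)^{N-1}\ge e^{2h_1s}\ge e^K,\qquad K=\frac{\pi\eta^2}{\sqrt{\eta^2+\eta+1/2}} .$$
It remains to check that $e^K\ge3\eta^2+\frac94\eta^4$.

- For $\eta\le\frac12$, the right side is less than 1.
- For $\frac12\le\eta\le\frac95$, use $e^K\ge e^2K^2/4\ge18\eta^4/(\eta^2+\eta+\frac12)$. The function $(3\eta^{-2}+\frac94)(\eta^2+\eta+\frac12)$ is convex. Its endpoint values are $17.81\ldots$ and $17.59\ldots$, so it is below 18.
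- For $\frac95\le\eta<2$, we have $K>4$, and $e^4>48>3\eta^2+\frac94\eta^4$. ∎

### 4.4. Proof of Proposition 4(ii)

Suppose $\theta(r_2)\ge2\pi$. Let $\rho_2\in(r_1,r_2]$ be the first point where $\theta=2\pi$. Then $a(\rho_2)=\theta'(\rho_2)\ge0$. Since $a$ is strictly decreasing on the descending arc, $a>0$ on $[r_1,\rho_2)$.

On this interval $\theta$ crosses multiples of $\pi/2$ only upwards. So there are unique $\rho_1<\tau$ in $(r_1,\rho_2)$ with $\theta(\rho_1)=\pi$ and $\theta(\tau)=3\pi/2$. The signs are as follows:

- $w>0$ on $[r_1,\tau)$, and $w<0$ on $(\tau,\rho_2]$;
- $w'>0$ and $\xi<0$ on $(r_1,\rho_1)$;
- $w'<0$ and $\xi>0$ on $(\rho_1,\rho_2)$.

**Step 1.** *We have $\rho_1<r_1+s_1$, and*
$$\xi'/\xi\le Mb\quad\text{for }r_1+s_1\le r<\rho_2. \tag{17}$$

By (7), $\xi'/\xi=b-D/(yw')$. We have $D(\rho_2)=(awy)(\rho_2)\ge0$, and $(mD)'<0$ on $(\tau,\rho_2)$. So $D>0$ and $\xi'/\xi<b$ on $[\tau,\rho_2)$. This proves Step 1 if $\tau\le r_1+s_1$.

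Otherwise consider the interval $[r_1+s_1,\tau]$. Since $0<D(\tau)=-(gw')(\tau)$, we have $u(\tau)>u_0$. Thus on this interval
$$g>0,\qquad a>a_0,\qquad 0<n\le h/2<\sqrt{a_0}.$$
Put $D_0=a_0wy-gw'$. Then $D_0(\tau)>0$, and
$$(mD_0)'=m(a-a_0)(gw-yw').$$
At a zero of $D_0$ in $[r_1+s_1,\tau)$, this derivative equals $m(a-a_0)\,wy^2(n^2-a_0)/g<0$. That is impossible at the last zero before $\tau$. Hence $D_0>0$ on $[r_1+s_1,\tau]$.

It follows that $gw'<a_0wy\le0$ there, so $\rho_1<r_1+s_1$. It also follows that $D>(a/a_0-1)gw'$. By (H2), $a-a_0\le2\omega g=6bn$. Therefore
$$\frac{\xi'}\xi\le b+\frac{n(a-a_0)}{a_0}\le b\Big(1+\frac{6n^2}{a_0}\Big)\le Mb .$$

**Step 2.** *We have $\rho_2>r_1+s_1$ and $0<z(s_1)<x(s_1)$.*

By (8), $J(\rho_1)=-(ma^{1/3}wy)(\rho_1)>0$. Let $(s',s'')$ be the component of $\{s\in(0,s_1):J_+(s)>0\}$ that contains $\rho_1-r_1$.

If $s'=0$, then $d(0+)=0$, and the coefficient in (16) is bounded near $0$. If $s'>0$, then $J_+(s')=0$ and $\xi_+(s')<0$, so $z\to-\infty$ and $d\to+\infty$ as $s\downarrow s'$. In both cases (16) gives $d>0$ on $(s',s'')$.

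In particular $z$ is bounded above near $s''$. Since $\xi$ increases from $0$ on $[\rho_1,r_1+s'']$, we have $\xi_+(s'')>0$, and hence $J_+(s'')>0$. So $s''=s_1$, and (16) gives $d(s_1)>0$. As $F(s_1)=0$, we get $0<z(s_1)<x(s_1)$. Finally, $\xi>0$ on $(\rho_1,r_1+s_1]$, so $\rho_2>r_1+s_1$.

**Step 3.** *Contradiction.*

Let $s_2=\min\{s_*,\rho_2-r_1\}$. By Lemma 7 and Step 2, $s_2>s_1$. On $[s_1,s_2)$ put $v_\pm=J_\pm/\xi_\pm$. Then $v_->0$ by Lemma 5, $v_+\le M\kappa b$ by (17), and $\delta:=v_+(s_1)-v_-(s_1)>0$ by Step 2.

As long as $v_+>v_-$, formulas (9) and (10), the bound $\sigma\ge2b^2$ and Lemma 9 give
$$\dot v_+-\dot v_-=V_++V_--\frac{v_+^2}\kappa-\frac{v_-^2}{\kappa_-}\ge2\kappa b^2\,(1+\Lambda^2-M^2)\ge0 .$$
Consequently
$$\delta<v_-+\delta\le v_+\le M\kappa b\quad\text{on }[s_1,s_2). \tag{18}$$
By Lemma 6, $a_+(s_2)>a_-(s_2)\ge0$, so $\kappa b$ is continuous up to $s_2$. There are three cases.

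- If $s_2=T$, then $\kappa b\to0$, contradicting (18).
- If $s_2=s_*<T$, then $r_*>r_0$. By Lemma 5, $v_-\to+\infty$, contradicting (18).
- If $s_2=\rho_2-r_1<T$, then $\xi_+(s_2)=0$. But by (18), $\xi_+$ is positive and increasing on $[s_1,s_2)$.

Each case is impossible, so $\theta(r_2)<2\pi$. This completes the proofs of Proposition 4 and Theorem 1. ∎

## 5. The role of the hypotheses

**Parts (b) and (c) need a structural hypothesis.** Suppose that (H0) holds, $g\in C^2$ and $g''(u_0)<0$. This is compatible with the monotonicity and growth assumptions of [1]. By (7) with $w=-\partial_\alpha u$,
$$R_1'(\alpha)=\frac{\int_{R_0}^{R_1}mg''y^2w\,dr}{(mg^2)(R_1)}\ \longrightarrow\ -\frac{g''(u_0)\int_{R_0}^{L_1}m\psi\psi'^2\,dr}{a_0^2\,(m\psi^2)(L_1)}\qquad\text{as }\alpha\uparrow u_0 .$$
Integration by parts gives
$$a_0\int_{R_0}^{L_1}m\psi\psi'^2\,dr=-\frac23\int_{R_0}^{L_1}m'\psi'^3\,dr>0 .$$
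So $R_1(\alpha)<L_1$ for $\alpha$ near $u_0$. By Lemma 3, $R_1\to\infty$ at the other end of this component of $A_1$. For $R$ slightly below $L_1$ there are thus at least two increasing solutions, although $f'(u_0)<\lambda_2^{\rm rad}$.

**The restriction $u(R_0)<u_0$ cannot be removed.** Let $f(u)=u^p$ with $N\ge3$ and $p$ between the Sobolev and Joseph–Lundgren exponents. Miyamoto [7] showed that certain balls then carry infinitely many radial solutions with $u(0)>1$.

## References

[1] D. Bonheure, B. Noris, T. Weth, *Increasing radial solutions for Neumann problems without growth restrictions*, Ann. Inst. H. Poincaré Anal. Non Linéaire 29 (2012), 573–588.

[2] R. Ma, T. Chen, Y. Lu, *Proof of the Bonheure–Noris–Weth conjecture on oscillatory radial solutions of Neumann problems*, arXiv:1503.03218.

[3] D. Bonheure, C. Grumiau, C. Troestler, *Multiple radial positive solutions of semilinear elliptic problems with Neumann boundary conditions*, arXiv:1603.05610.

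[4] D. Bonheure, J.-B. Casteras, B. Noris, *Multiple positive solutions of the stationary Keller–Segel system*, arXiv:1603.07374.

[5] A. Boscaggin, F. Colasuonno, B. Noris, *Multiple positive solutions for a class of p-Laplacian Neumann problems without growth conditions*, arXiv:1703.05727.

[6] D. Bonheure, M. Grossi, B. Noris, S. Terracini, *Multi-layer radial solutions for a supercritical Neumann problem*, arXiv:1508.01619.

[7] Y. Miyamoto, *Structure of the positive radial solutions for the supercritical Neumann problem $\varepsilon^2\Delta u-u+u^p=0$ in a ball*, J. Math. Sci. Univ. Tokyo 22 (2015), 685–739.

[8] R. Schaaf, *A class of Hamiltonian systems with increasing periods*, J. Reine Angew. Math. 363 (1985), 96–109.

[9] K. Yagasaki, *Monotonicity of the period function for $u''-u+u^p=0$ with $p\in\mathbb R$ and $p>1$*, J. Differential Equations 255 (2013), 1988–2001.

[10] E. Makai, *On a monotonic property of certain Sturm–Liouville functions*, Acta Math. Acad. Sci. Hungar. 3 (1952), 165–172.

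[11] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge University Press, 1944.
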